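\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{Divisibility of paths and Calabi-Yau dimer algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we give a short proof of Broomhead's theorem that geometric
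consistency of a dimer model on a torus implies algebraic consistency, and that
the latter makes its algebra 3-Calabi-Yau and a non-commutative crepant
resolution.

A rhombus tiling attaches an arc of the circle to every arrow, and hence a step
function to every path. We show that a path divides another path with the same
tail exactly when its step function is pointwise no larger. The proof is an
induction involving only the arrows at one vertex, and it yields both the
injectivity and the surjectivity in algebraic consistency. Zig-zag paths are
not needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A bipartite tiling of the torus, or dimer model, determines a quiver with
relations and so an algebra $A$. For suitable tilings $A$ is a Calabi-Yau
algebra which resolves a Gorenstein toric threefold singularity in the sense of
Van den Bergh \cite{VdB}. Broomhead \cite{Br} proved that this happens whenever
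the tiling can be drawn using rhombi.

The hard part of his theorem is a word problem. Every path has a class in a
certain lattice. One must show that this class determines the path up to the
relations, and that every class which is non-negative on the perfect matchings
is attained. We replace these two statements by a single stronger one, which
says when one path can be rewritten so as to begin with another. The stronger
statement can be proved by induction, one arrow at a time.

\subsection{Structure of the article and main results}
Section~\ref{sec:dimer} contains the definitions, which are those of \cite{Br}.
The three theorems below are Broomhead's, and we prove them in their original
generality without using any result of \cite{Br}. In Section~\ref{sec:geom} we
establish the divisibility criterion and deduce the first.

\begin{theorem}\label{thm:A}
For dimer models on a torus, geometric consistency implies algebraic
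consistency.
\end{theorem}

After that we assume only algebraic consistency. Section~\ref{sec:CY} proves one
topological lemma and applies it to the bimodule complex of $A$.

\begin{theorem}\label{thm:B}
The algebra $A$ of an algebraically consistent dimer model on a torus is
Calabi-Yau of dimension $3$, and has global dimension $3$.
\end{theorem}

In Section~\ref{sec:NCCR} the same lemma identifies $A$ with an endomorphism
algebra over the toric ring $R$ defined by the perfect matchings.

\begin{theorem}\label{thm:C}
Under the same hypothesis, $A$ is a non-commutative crepant resolution (NCCR)
of $R$.
\end{theorem}

As in \cite{Br}, a construction of Gulotta then provides NCCRs of all
Gorenstein affine toric threefolds (Corollary~\ref{cor:exist}). Apart from
textbook facts, the only result quoted in the proofs of the three theorems is
Ginzburg's formal criterion that $A$ is Calabi-Yau if its standard bimodule
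complex is exact.

\subsection{Related results}
In \cite{Br} the injectivity in Theorem~\ref{thm:A} is quoted from Hanany,
Herzog and Vegh \cite{HHV}. The surjectivity rests on the Kenyon--Schlenker
theorem and two chapters on zig-zag flows, zig-zag fans and extremal perfect
matchings. Ishii and Ueda \cite{IU} and Bocklandt \cite{Bo} later proved
injectivity under weaker hypotheses, by following zig-zag paths through the
region enclosed by two paths; see also \cite{BS}. Bocklandt obtains
surjectivity by a further argument in the universal cover \cite[\S8]{Bo}. The
main simplification offered here is that Proposition~\ref{prop:div} replaces
both arguments. It uses no zig-zag paths, no universal cover and no Jordan
curves, and it applies under the weaker hypotheses too
(Remark~\ref{rem:proper}).

The objects in that proposition are not new. The rhombi come from Hanany and
Vegh \cite{HV}. The arcs, and the perfect matchings they define, appear in
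\cite[\S3.2]{Gu}, \cite[\S4.5]{Br} and \cite{Bo}. The work closest to ours is
that of Baur, King and Marsh \cite{BKM} on Postnikov diagrams in a disc. They
weight paths by sums of cyclic intervals, and study these around a vertex to
find the first arrow of a minimal path. They prove uniqueness separately, by
adapting Bocklandt's argument. The Euler characteristic count in
Lemma~\ref{lem:vertex} resembles one in the proof of \cite[Theorem~3.9]{Gu},
and our induction is in the spirit of Garside's treatment of positive braids
\cite{Ga}.

For Theorems~\ref{thm:B} and~\ref{thm:C} we shorten known arguments and do not
claim a new method. Other proofs are in \cite{MR,Da,Mo,IU2}. That a sequence of
relations must sweep over every vertex it encloses is the winding number
argument of \cite{Br,Da}, and covering the plane by sectors follows the idea of
\cite[\S8]{Bo}. Reading exactness from a subset of the boundary of one tile is
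due to Davison \cite[\S4]{Da}; compare also \cite{CKP}. \v{S}penko and Van den
Bergh \cite{SV} construct NCCRs of Gorenstein toric threefolds without dimer
models. This recovers the existence statement in Corollary~\ref{cor:exist}, but
does not concern the algebra of a given tiling.

\section{Dimer models and consistency}\label{sec:dimer}

\subsection{The quiver and its algebra}
A \emph{dimer model} is a finite polygonal cell decomposition of the oriented
torus $T$ whose vertices have valence at least two and are coloured black and
white, each edge joining the two colours. We work with the dual decomposition
$Q=(Q_0,Q_1,Q_2)$. Its edges are directed anticlockwise around the black faces
and clockwise around the white faces. Thus $Q$ is a connected quiver, each
arrow lies once in one face of each colour, each face has at least two arrows,
and
\begin{equation}\label{eq:euler}
|Q_1|-|Q_2|=|Q_0|>0 .
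\end{equation}

An arrow $a$ goes from its tail $ta$ to its head $ha$, and paths are composed
from left to right. Let $ap_a^+$ and $ap_a^-$ be the boundaries of the black
and white faces containing $a$. A \emph{move} replaces a subpath $p_a^\pm$ of a
path by $p_a^\mp$. Paths related by a sequence of moves are \emph{equivalent},
written $p\sim q$. The equivalence classes form a basis of
\[
A=\C Q/(p_a^+-p_a^-: a\in Q_1).
\]

Around a vertex $v$, outgoing and incoming arrows alternate. If there are $n$
of each, we call the outgoing ones $a_s$ and the incoming ones $c_s$, where
$s\in\Z$ is read modulo $n$, in such a way that
\begin{equation}\label{eq:star}
p_{c_s}^+ \text{ begins with } a_s
\qquad\text{and}\qquad
p_{c_s}^- \text{ begins with } a_{s+1}.
\end{equation}
A loop at $v$ appears in both lists.

\subsection{Classes and perfect matchings}
Let $M$ be the free abelian group on $Q_1$ modulo the differences of face
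boundaries, and let $\square\in M$ be the common class of these boundaries.
The boundary map $\partial a=ha-ta$ is defined on $M$. Put
$M_{ij}=\partial^{-1}(j-i)$ and $M_o=\partial^{-1}(0)$. Adding up the arrows of
a path $p$ from $i$ to $j$ gives its \emph{class} $[p]\in M_{ij}$, which is
unchanged by moves.

\begin{lemma}\label{lem:trail}
For every $m\in M_{ij}$ there are a path $q$ from $i$ to $j$ and an integer
$N\geq0$ with $[q]=m+N\square$.
\end{lemma}

\begin{proof}
The sum of all arrows is the sum of the boundaries of the black faces. Adding
it often enough, we represent some $m+N\square$ by $\sum n_a a$ with every
$n_a>0$. The directed graph with $n_a$ copies of each $a$ is connected and has
boundary $j-i$, so it has an Euler trail from $i$ to $j$.
\end{proof}

A \emph{perfect matching} is a set $\pi$ of arrows containing exactly one arrow
of each face. Counting arrows in $\pi$ gives a homomorphism
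$\pi\colon M\to\Z$ with $\pi(\square)=1$. Put
\[
M^+=\{m\in M:\pi(m)\geq0\text{ for all perfect matchings }\pi\},
\]
and let $M_{ij}^+$ and $M_o^+$ be its intersections with $M_{ij}$ and $M_o$.
(In \cite{Br} one tests $m$ against all functions $Q_1\to\N$ with constant sum
on faces. This is the same condition, by K\"onig's theorem that a regular
bipartite multigraph is a disjoint union of perfect matchings.) Define
\[
B_{ij}=\C[M_{ij}^+],\qquad B=\bigoplus_{i,j\in Q_0}B_{ij},\qquad R=\C[M_o^+].
\]
The \emph{toric algebra} $B$ is multiplied like a matrix algebra, the products
$B_{ij}\otimes B_{jk}\to B_{ik}$ being given by addition in $M$.

\subsection{The two consistency conditions}
Joining the centre of each face of $Q$ to its corners cuts $T$ into
quadrilaterals, one for each arrow $a$. Its corners are, in cyclic order, $ta$,
a white centre, $ha$ and a black centre.

\begin{definition}
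A dimer model is \emph{geometrically consistent} if this decomposition can be
realised in a flat torus with every quadrilateral a non-degenerate rhombus. It
is \emph{algebraically consistent} if the map $A\to B$ sending a path to its
class is an isomorphism.
\end{definition}

So algebraic consistency says that every element of $M_{ij}^+$ is the class of
a path from $i$ to $j$, and that this path is unique up to equivalence.

\section{From geometric to algebraic consistency}\label{sec:geom}

In this section we prove Theorem~\ref{thm:A}. We first record the one feature
of a rhombus tiling that we need and state the divisibility criterion. Two
short lemmas lead to its proof, and the theorem follows.

\subsection{Arcs and weights}
An \emph{arc} is the image $I$ in the circle $\R/\Z$ of an interval
$[\alpha,\beta)$ whose length $|I|=\beta-\alpha$ lies strictly between $0$ and
$1$. It \emph{begins} at $\alpha$ and \emph{ends} at $\beta$.

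\begin{definition}
A \emph{system of arcs} assigns an arc $I_a$ to each arrow so that the arcs of
every face partition the circle and, whenever $b$ follows $a$ in the boundary
of a face, $I_b$ begins where $I_a$ ends if the face is black, and $I_b$ ends
where $I_a$ begins if the face is white.
\end{definition}

\begin{lemma}\label{lem:rhombi}
A geometrically consistent dimer model has a system of arcs.
\end{lemma}

\begin{proof}
Identify $\R/\Z$ with the directions in the flat torus, ordered anticlockwise.
Let $I_a$ be the half-open arc of directions pointing into the rhombus of $a$
from its black corner. The directions pointing into it from its white corner
form the antipodal arc. The rhombi at the centre of a face fill the full angle
there, and the boundary of the face runs through them anticlockwise if it is
black and clockwise if it is white.
\end{proof}

Fix a system of arcs. The \emph{weight} of a path $p$ is the function
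\[
w_p\colon\R/\Z\to\N,\qquad w_p=\sum_{a\text{ in }p}\mathbf{1}_{I_a},
\]
where arrows are counted with multiplicity. It is zero only for trivial paths.
For each $\theta$ the set $\pi_\theta=\{a:\theta\in I_a\}$ is a perfect
matching, and $w_p(\theta)=\pi_\theta([p])$. In particular $w_p$ depends only
on $[p]$.

We say that $p$ \emph{divides} $q$ if $q\sim pr$ for some path $r$. This
depends only on the equivalence classes of $p$ and $q$, and it implies
$w_p\leq w_q$. The converse is our criterion.

\begin{proposition}\label{prop:div}
If $p$ and $q$ are paths with the same tail and $w_p\leq w_q$, then $p$
divides $q$.
\end{proposition}

\begin{example}
The square tiling has a black face $x_1y_2x_2y_1$ and a white face
$x_1y_1x_2y_2$. The arcs of $x_1,y_2,x_2,y_1$ are the four successive quarters
of the circle. The weight of $x_1y_2x_2$ is the indicator function of
$[0,\frac34)$, so this path should be divisible by $x_2$. Indeed
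$x_1y_2x_2\sim x_2y_2x_1$.
\end{example}

\subsection{The arcs at a vertex}
We show that as we go once around a vertex, the outgoing arcs move
monotonically once around the circle. We use the labelling \eqref{eq:star}.

\begin{lemma}\label{lem:vertex}
At each vertex $v$ there are non-decreasing real sequences
$(\alpha_s)_{s\in\Z}$ and $(\beta_s)_{s\in\Z}$, with
$\alpha_{s+n}=\alpha_s+1$ and $\beta_{s+n}=\beta_s+1$, such that
$[\alpha_s,\beta_s)$ is a lift of $I_{a_s}$ and $[\alpha_s,\beta_{s+1})$ is a
lift of the complement of $I_{c_s}$.
\end{lemma}

\begin{proof}
By \eqref{eq:star}, the complement of $I_{c_s}$ has $I_{a_s}$ as an initial
segment and $I_{a_{s+1}}$ as a final segment. Lifting these arcs one after
another gives non-decreasing sequences with the stated lifting properties.
Replacing $s$ by $s+n$ increases both sequences by the non-negative integer
\[
d_v=\sum_{s=1}^n(\beta_{s+1}-\beta_s)=\sum_{s=1}^n\bigl(1-|I_{c_s}|-|I_{a_s}|\bigr).
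\]
Summing the lengths of the arcs over all faces gives $2\sum_a|I_a|=|Q_2|$, so
\[
\sum_{v\in Q_0}d_v=|Q_1|-|Q_2|=|Q_0|.
\]
To conclude that every $d_v=1$, it remains to exclude $d_v=0$. In that case
both sequences are constant, so every face at $v$ has just two arrows. Both of
these arrows meet $v$, so the neighbouring faces are again at $v$. Hence every
face of $Q$ has two arrows and $|Q_1|=|Q_2|$, contrary to \eqref{eq:euler}.
\end{proof}

\begin{lemma}\label{lem:connected}
The weight of a non-trivial path has connected support.
\end{lemma}

\begin{proof}
The support is the union of the arcs of the arrows, so it is enough to show
that the arcs of two consecutive arrows overlap or abut. Call these arrows
$c_s$ and $a_\tau$. If their arcs do neither, then after changing $\tau$ by a
multiple of $n$ we have $\alpha_s<\alpha_\tau$ and $\beta_\tau<\beta_{s+1}$.
Monotonicity gives $s<\tau<s+1$, which is impossible.
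\end{proof}

\subsection{Proof of Proposition~\ref{prop:div}}
We use induction on $\int w_q$, which takes only finitely many values below any
bound. We may assume that $p$, and hence $q$, is non-trivial. The inductive
hypothesis has the following consequence.
\begin{itemize}
\item[$(*)$] \emph{If $u$ is a non-trivial path with $w_u\leq w_q$, and the
first arrow of $u$ divides $q$, then $u$ divides $q$.}
\end{itemize}
Indeed, if $u=au'$ and $q\sim aq'$, then $w_{u'}\leq w_{q'}$ and
$\int w_{q'}<\int w_q$, so $u'$ divides $q'$.

Let $a_\sigma$ and $a_\tau$ be the first arrows of $q$ and $p$ respectively.
By $(*)$ it suffices to show that $a_\tau$ divides $q$. The support of $w_q$
contains both $I_{a_\sigma}$ and $I_{a_\tau}$, and it is connected by
Lemma~\ref{lem:connected}. Changing $\tau$ by a multiple of $n$, we may
therefore assume that $[\alpha_\sigma,\beta_\sigma)$ and
$[\alpha_\tau,\beta_\tau)$ lie in the same component $U$ of its preimage in
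$\R$.

Let $\min(\sigma,\tau)\leq s<\max(\sigma,\tau)$. Since $U$ is an interval,
monotonicity gives $[\alpha_s,\beta_{s+1})\subseteq U$. The equivalent paths
$p_{c_s}^+$ and $p_{c_s}^-$ therefore have weight
$1-\mathbf{1}_{I_{c_s}}\leq w_q$. By $(*)$ and \eqref{eq:star},
\[
a_s\text{ divides }q\iff p_{c_s}^+\text{ divides }q
\iff p_{c_s}^-\text{ divides }q\iff a_{s+1}\text{ divides }q .
\]
As $a_\sigma$ divides $q$, so does $a_\tau$. \qed

\subsection{Proof of Theorem~\ref{thm:A}}
Choose a system of arcs by Lemma~\ref{lem:rhombi}.

Suppose that $p$ and $q$ are paths from $i$ to $j$ with $[p]=[q]$. Then
$w_p=w_q$, so $q\sim pr$ by Proposition~\ref{prop:div}. Since $w_r=0$, the path
$r$ is trivial and $p\sim q$.

Now let $m\in M_{ij}^+$. By Lemma~\ref{lem:trail} there is a path $q$ from $i$
to $j$ of class $m+N\square$. Let $p$ be a path which starts at $i$ and goes
$N$ times around a face. Then
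\[
w_q(\theta)=\pi_\theta(m)+N\geq N=w_p(\theta)\qquad\text{for all }\theta .
\]
So $q\sim pr$ by Proposition~\ref{prop:div}, and $r$ is a path from $i$ to $j$
of class $m$. \qed

\begin{remark}\label{rem:proper}
We have shown that any dimer model on a torus with a system of arcs is
algebraically consistent. This includes the properly ordered models of
\cite{Gu}, in which the zig-zag paths meet each face in the cyclic order of the
directions of their homology classes. There one takes for $I_a$ the arc between
the directions of the two zig-zag paths through $a$, as in
\cite[Lemma~3.2]{Gu}.
\end{remark}

\section{The Calabi-Yau property}\label{sec:CY}

In this section we prove Theorem~\ref{thm:B}. From now on the dimer model is
only assumed to be algebraically consistent, and we identify $A$ with $B$.

Every arrow $a$ then lies in a perfect matching. Otherwise $-[a]\in M^+$ would
be the class of a path $p$ from $ha$ to $ta$, and $ap$ would be equivalent to a
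trivial path, although no move applies to a trivial path. The sum of all
perfect matchings therefore grades $A$ with the arrows in positive degree. The
degree zero part is $S=\bigoplus_v\C e_v$, where $e_v$ is the trivial path at
$v$.

\subsection{Key lemma}
The last sentence of the following lemma is the key lemma of
\cite[Chapter~7]{Br}. The stronger first statement is the one needed in
Section~\ref{sec:NCCR}.

\begin{lemma}\label{lem:key}
Let $i,j,k\in Q_0$ and $m\in M_{jk}\setminus M^+$. Then there is a non-trivial
path $p$ from $i$ to $j$ with $[p]+m\notin M^+$. In particular
$[c]+m\notin M^+$ for some arrow $c$ with head $j$.
\end{lemma}

\begin{proof}
Write $T=\R^2/\Lambda$, where $\Lambda=H_1(T;\Z)$ and the origin lies over $j$.
Paths starting at $j$ will be lifted to start at the origin.

We have $M_o/\Z\square=\Lambda$, so $M_o$ is a lattice of rank three. The
perfect matchings cut out a rational polyhedral cone $C\subset M_o\otimes\R$
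whose lattice points are $M_o^+$. It has $\square$ in its interior. It contains
no line, because its non-zero lattice points are classes of non-trivial paths
and so have positive degree. Let $z_1,\dots,z_l\in M_o^+$ generate its rays in
cyclic order, and let $\pi_\rho$ be a perfect matching vanishing on the facet
spanned by $z_\rho$ and $z_{\rho+1}$. Each line parallel to $\square$ meets the
boundary of $C$ exactly once, since $\pi(\square)=1$ for all $\pi$. So the
facets project to the cones of a complete fan in $\R^2$, with rays generated by
the images $\lambda_\rho\in\Lambda$ of the $z_\rho$.

By algebraic consistency there are closed paths $\gamma_\rho$ at $j$ of class
$z_\rho$, and $\gamma_\rho\gamma_{\rho+1}\sim\gamma_{\rho+1}\gamma_\rho$. Let
$X_\rho$ be the plane with those vertices removed which lie on no lifted path
equivalent to $\gamma_\rho\gamma_{\rho+1}$. A move is a homotopy across two
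faces, each of whose vertices lies on the old path or the new one. Hence
$\gamma_\rho\gamma_{\rho+1}$ and $\gamma_{\rho+1}\gamma_\rho$ are homotopic in
$X_\rho$, with endpoints fixed.

This gives a continuous map $\varphi_\rho$ from the parallelogram spanned by
$\lambda_\rho,\lambda_{\rho+1}$ to $X_\rho$, which fixes the corners and takes
the sides to lifts of $\gamma_\rho$ and $\gamma_{\rho+1}$, each parametrised
once and for all. Extend it to the plane by
\[
\varphi_\rho(x+\lambda)=\varphi_\rho(x)+\lambda
\qquad(\lambda\in\Z\lambda_\rho+\Z\lambda_{\rho+1}).
\]
The maps $\varphi_{\rho-1}$ and $\varphi_\rho$ agree on the ray through
$\lambda_\rho$. So their restrictions to the corresponding cones of the fan
glue to a continuous map $\varphi\colon\R^2\to\R^2$. Each $\varphi_\rho$, and
hence $\varphi$, is at bounded distance from the identity. Any such map $\psi$
is surjective, by Brouwer's theorem applied to $x\mapsto y+x-\psi(x)$ on a
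large disc about $y$. We draw two conclusions.

\begin{enumerate}
\item \emph{For every $\rho$, some non-trivial path from $i$ to $j$ avoids
$\pi_\rho$.} As $\varphi_\rho$ is onto, $X_\rho$ contains a lift of $i$. So a
path equivalent to $\gamma_\rho\gamma_{\rho+1}$ passes through $i$. Take its
part from $i$ onwards, followed by $\gamma_\rho$.
\item \emph{Every vertex $y$ in the plane is reached from the origin by a path
avoiding some $\pi_\rho$.} As $\varphi$ is onto,
$y=e\lambda_\rho+f\lambda_{\rho+1}+y'$ for some $\rho$, integers $e,f\geq0$ and
vertex $y'\in X_\rho$. Take $\gamma_\rho^e\gamma_{\rho+1}^f$, followed by the
part up to $y'$ of a path equivalent to $\gamma_\rho\gamma_{\rho+1}$.
\end{enumerate}

By Lemma~\ref{lem:trail} we can write $m=[q]-N\square$ for a path $q$ from $j$
to $k$. Replacing $q$ by another path whose lift has the same endpoint only
changes the integer $N$. So by (2) we may assume that $q$ avoids some
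$\pi_\rho$. Since $m\notin M^+$ we have $N>0$, and the path $p$ given by (1)
satisfies $\pi_\rho([p]+m)=-N<0$. For the last statement, take $c$ to be the
final arrow of $p$.
\end{proof}

\subsection{The bimodule complex}
Consider the sequence of $A$-bimodules
\begin{multline}\label{eq:bimod}
0\to\bigoplus_{v\in Q_0}A\gen{v^*}A\to\bigoplus_{c\in Q_1}A\gen{c^*}A\\
\to\bigoplus_{a\in Q_1}A\gen{a}A\to\bigoplus_{v\in Q_0}A\gen{v}A\to A\to0 .
\end{multline}
Here $A\gen{g}A$ is the projective bimodule $Ae_i\otimes_\C e_jA$, where
$(i,j)$ is $(v,v)$ for $g=v$ or $v^*$, is $(ta,ha)$ for $g=a$, and is $(hc,tc)$
for $g=c^*$. The maps are
\begin{align*}
\gen{v}&\mapsto e_v, &
\gen{a}&\mapsto a\gen{ha}-\gen{ta}a,\\
\gen{c^*}&\mapsto\Delta(p_c^+)-\Delta(p_c^-), &
\gen{v^*}&\mapsto\sum_{ta=v}a\gen{a^*}-\sum_{hc=v}\gen{c^*}c,
\end{align*}
where $\Delta(b_1\cdots b_l)=\sum_s b_1\cdots b_{s-1}\gen{b_s}b_{s+1}\cdots b_l$.
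For any quiver with superpotential this is a self-dual complex, and if it is
exact then $A$ is Calabi-Yau of dimension $3$
\cite[Proposition~5.1.9 and Corollary~5.3.3]{Gi}.

The complex is $M$-graded, with $\gen{v},\gen{a},\gen{c^*},\gen{v^*}$ in degrees
$0,\,[a],\,\square-[c],\,\square$. It is also $\N$-graded, by the sum of all
perfect matchings. As usual, it is enough to check exactness after applying
$S\otimes_A-$. To see this, denote the complex by $P$ and filter it by the
subcomplexes $A_{\geq d}P$. Each term of $P$ has the form $A\otimes_SV$, so the
successive quotients are $A_d\otimes_S(S\otimes_AP)$. These are exact if
$S\otimes_AP$ is, because $S$ is semisimple, and the filtration is finite in
each degree.

\subsection{Proof of Theorem~\ref{thm:B}}
The complex $S\otimes_AP$ is the direct sum over the vertices $v$ of
\begin{equation}\label{eq:oneside}
0\to\gen{v^*}A\to\bigoplus_{s=1}^n\gen{c_s^*}A\to\bigoplus_{s=1}^n\gen{a_s}A
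\to\gen{v}A\to\C e_v\to0 .
\end{equation}
Writing $p_{c_s}^+=a_sr_s^+$ and $p_{c_s}^-=a_{s+1}r_s^-$, the maps are
\[
\gen{v^*}\mapsto-\sum_s\gen{c_s^*}c_s,\qquad
\gen{c_s^*}\mapsto\gen{a_s}r_s^+-\gen{a_{s+1}}r_s^-,\qquad
\gen{a_s}\mapsto-\gen{v}a_s .
\]
Fix a degree $m\in M_{vj}$. Since $A=B$, a generator of degree $\delta$
contributes one basis element in degree $m$ if $m-\delta\in M^+$, and nothing
otherwise. If $m\notin M^+$ then nothing contributes. If $m=0$ then only
$\gen{v}$ contributes, and it maps to $e_v$. In both cases we have exactness.

Suppose that $0\neq m\in M^+$. Let $D$ be a polygon with vertices $a_s$, with
an edge $c_s^*$ from $a_s$ to $a_{s+1}$ for each $s$ modulo $n$, and with
interior $v^*$. The cells which contribute in degree $m$ form a subcomplex $K$,
and the degree $m$ part of \eqref{eq:oneside} is, up to sign, the augmented
cellular chain complex of $K$. The vertices of $K$ are the first arrows of the
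paths from $v$ of class $m$. We observe the following.
\begin{itemize}
\item $K$ is non-empty, because there is such a path.
\item $K$ is connected. Any two such paths are related by moves, and a move
which changes the first arrow exchanges initial segments $p_{c_s}^\pm$, in
which case $c_s^*\in K$.
\item If $K$ contains every edge, then $K=D$. For then
$m-\square+[c_s]\in M^+$ for all $s$, so $m-\square\in M^+$ by
Lemma~\ref{lem:key}.
\end{itemize}
So $K$ is a point, an interval or a disc, and its augmented chain complex is
exact. Hence \eqref{eq:bimod} is exact and $A$ is Calabi-Yau of dimension $3$.

Tensoring \eqref{eq:bimod} with a module $V$ gives a projective resolution of
$V$ of length $3$. If $V$ is non-zero and finite dimensional, then
$\Ext_A^3(V,V)$ is the quotient of $\bigoplus_v\End_\C(e_vV)$ by elements of the
form $\sum_a(a\xi_a-\xi_aa)$. These have trace zero, so the class of the
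identity is non-zero. Thus every such $V$ has projective dimension exactly $3$,
and $A$ has global dimension $3$. \qed

\begin{remark}
For a geometrically consistent model, this proof does not need
Lemma~\ref{lem:key}. If $K$ contains every edge, then a path of class $m$ has
positive weight on every $[\alpha_s,\beta_{s+1})$. These intervals cover $\R$,
so by Proposition~\ref{prop:div} the path is divisible by the boundary of a
face, and $K=D$.
\end{remark}

\section{Non-commutative crepant resolutions}\label{sec:NCCR}

In this final section we prove Theorem~\ref{thm:C}. Recall from \cite{VdB} that
an NCCR of a normal Gorenstein domain $R$ is a homologically homogeneous
algebra $\End_R(E)$, where $E$ is a non-zero finitely generated reflexive
module. When $R$ is a three-dimensional affine domain, homological homogeneity
means that every simple module has projective dimension $3$.

\subsection{Reflexivity}

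\begin{proposition}\label{prop:hom}
For all $i,j,k\in Q_0$, multiplication gives an isomorphism
$B_{jk}\to\Hom_R(B_{ij},B_{ik})$. Each $B_{ij}$ is a finitely generated
reflexive $R$-module.
\end{proposition}

\begin{proof}
Inverting the monomial $\square$ turns $R$ into $\C[M_o]$, and $B_{ij}$ into
the free rank one module $\C[M_{ij}]$. So a homomorphism $B_{ij}\to B_{ik}$ is
multiplication by a unique element of $\C[M_{jk}]$. Each monomial $m$ of this
element satisfies $M_{ij}^++m\subseteq M^+$, and hence lies in $M^+$ by
Lemma~\ref{lem:key}. This proves the first claim.

Taking $k=i$, and then exchanging $i$ and $j$, shows that multiplication makes
each of $B_{ij}$ and $B_{ji}$ the $R$-dual of the other. Finally, by Dickson's
lemma the set of vectors $(\pi(m))_\pi$ with $m\in M_{ij}^+$ has finitely many
minimal elements. Monomials giving these vectors generate $B_{ij}$ over $R$.
\end{proof}

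\subsection{Proof of Theorem~\ref{thm:C}}
The ring $R$ is the normal three-dimensional toric ring of the cone $C$ in the
proof of Lemma~\ref{lem:key}. The interior lattice points of $C$ are those on
which every perfect matching is at least $1$, so they form the set
$\square+M_o^+$. A normal toric ring is Cohen--Macaulay, and the interior
monomials span its canonical module \cite[Theorem~6.3.5]{BH}. Hence $R$ is
Gorenstein.

Fix $i\in Q_0$ and put $E=\bigoplus_jB_{ij}$. By Proposition~\ref{prop:hom},
$E$ is finitely generated and reflexive, and $A\cong\End_R(E)$, where maps are
composed from left to right like paths. (For the opposite convention, use the
dual of $E$.) As $A$ is finite over $R$, a simple $A$-module is killed by a
maximal ideal of $R$ and is therefore finite dimensional. We saw in the proof
of Theorem~\ref{thm:B} that it then has projective dimension $3$. \qed

\medskip

By its definition, $\operatorname{Spec}R$ is the toric variety of the cone over
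the polygon spanned by the perfect matchings in $\Hom(M_o,\Z)$. As in
\cite{Br}, by a Gorenstein affine toric threefold we mean the toric variety of
the cone over a convex lattice polygon. The algorithm of Gulotta
\cite[\S6 and Theorem~3.3]{Gu}, reformulated by Stienstra \cite{St}, realises
every convex lattice polygon as the perfect matching polygon of a geometrically
consistent dimer model. We quote this construction, as Broomhead does.
Theorems~\ref{thm:A} and~\ref{thm:C} then give his final result.

\begin{corollary}\label{cor:exist}
The coordinate ring of any Gorenstein affine toric threefold has an NCCR which
is the algebra of a geometrically consistent dimer model.
\end{corollary}

\end{document}
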